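\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[An exact formula for the zeros]{An exact formula for the zeros of the deformed exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros $x_k$ of $\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$ have an asymptotic expansion in powers of $1/k$, due to Zhang and Wang--Zhang, whose coefficients are polynomials in Eisenstein series. We prove that this expansion diverges for every $0<|q|<1$, but that it determines the zeros exactly:
\[
x_k=-kq^{1-k}\Big(1+\sum_{j\ge1}\frac{b_j(q)}{k(k+1)\cdots(k+j)}\Big),\qquad b_j\in\mathbb Q[E_2,E_4,E_6].
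\]
This series converges for all large $k$. For $0<q<1$ it is Riesz summable to the correct value for every $k\ge1$. We also find the growth rate of the asymptotic coefficients, and we prove that no zero, as a function of $q$, can be continued across any point of the unit circle. The summation rests on an analytic interpolation of the index $k$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the zeros of the deformed exponential function
\[
f(x)=f(x;q)=\sum_{n=0}^\infty\frac{x^n}{n!}\,q^{n(n-1)/2},\qquad 0<|q|<1,
\]
the entire solution of $f'(x)=f(qx)$ with $f(0)=1$. Its logarithm enumerates connected graphs, and it is the partition function of a lattice gas on one site \cite{SS,Sokal}. We list its zeros $x_1,x_2,\dots$ in order of increasing modulus.

For $0<q<1$ the zeros are negative and simple, by work of Morris, Feldstein and Bowen \cite{MFB}; see also Liu \cite{Liu}. Langley \cite{Langley} showed that $x_k\sim-\gamma kq^{1-k}$ for a constant $\gamma$. Eremenko \cite{Eremenko} obtained $\gamma=1$, also for complex $q$. Zhang \cite{Zhang} found the next term, and Wang and Zhang \cite{WZ} found all the others: for $0<q<1$,
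\begin{equation}\label{wz}
x_k\sim-kq^{1-k}\Big(1+\sum_{N\ge1}C_N(q)k^{-N}\Big),\qquad k\to\infty .
\end{equation}
They proved that each $C_N$ is a polynomial with rational coefficients in $A_0,A_1,A_2$, where $A_i=\sum_{n\ge1}n^i\sigma(n)q^n$ and $\sigma$ is the sum-of-divisors function. Hence it is a polynomial in the Eisenstein series $E_2,E_4,E_6$. The first coefficients are
\[
C_1=0,\quad C_2=A_0,\quad C_3=-A_1,\quad C_4=-\tfrac1{10}A_0+\tfrac35A_1+\tfrac12A_2-\tfrac{13}{10}A_0^2 .
\]
Kuznetsov \cite{Kuz} expanded the zeros in powers of $q$ instead, and proved that the coefficients are rational functions of $k$. Sokal \cite{Sokal} has conjectured that these $q$-series converge in the whole unit disc.

An asymptotic expansion does not in general determine any single term of the sequence it describes. We show that \eqref{wz} does. Write
\[
(z)_j=z(z+1)\cdots(z+j-1)=\sum_i c(j,i)z^i,
\]
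so that the $c(j,i)$ are the unsigned Stirling numbers of the first kind, and put
\[
b_j(q)=\sum_{i=1}^jc(j,i)\,C_{i+1}(q),\qquad j\ge1 .
\]
For example, $b_1=A_0$ and $b_2=A_0-A_1$.

\begin{theorem}\label{exact}
{\rm(i)} For every complex $q$ with $0<|q|<1$ there is $K=K(q)$ such that, for all $k>K$,
\[
x_k=-kq^{1-k}\Big(1+\sum_{j=1}^\infty\frac{b_j(q)}{k(k+1)\cdots(k+j)}\Big),
\]
and the series converges absolutely.

{\rm(ii)} For $0<q<1$ and every $k\ge1$,
\[
x_k=-kq^{1-k}\Big(1+\lim_{\delta\downarrow0}\sum_{j=1}^\infty\frac{b_j(q)}{k(k+1)\cdots(k+j)\,\Gamma(1+\delta\log j)}\Big),
\]
and the series converges absolutely for each $\delta>0$.
\end{theorem}

Thus even the first zero can be recovered from the behavior of the zeros at infinity. The passage from powers of $1/k$ to factorials cannot be avoided, as the next theorem shows. Here $a\asymp b$ means that $a/b$ lies between two positive constants depending only on $q$.

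\begin{theorem}\label{diverge}
Let $0<|q|<1$ and $\tau=\log(1/|q|)$. Then
\[
\limsup_{N\to\infty}N^{-1/2}|C_N(q)|^{1/N}=(e\tau)^{-1/2},
\]
so the series in \eqref{wz} diverges for every $k$. If it is truncated at $N_k=\lfloor\tau k^2+(\tau/2-1)k\rfloor$, then for large $k$
\[
\Big|\frac{x_k}{-kq^{1-k}}-1-\sum_{N\le N_k}C_N(q)k^{-N}\Big|\asymp k^{-1/2}e^k|q|^{k(k+1)/2}.
\]
\end{theorem}

\begin{corollary}\label{borel}
The series $1+\sum C_N(q)z^{-N}$ is Borel summable in a right half-plane. If $0<q<1$, its Borel sum $w(z)$ continues analytically along the whole positive axis, and $x_k=-kq^{1-k}w(k)$ for every $k\ge1$.
\end{corollary}

The Eisenstein series have the unit circle as a natural boundary. Our last theorem shows that every zero has it too. It needs no assumption on the index or on the simplicity of the zero.

\begin{theorem}\label{boundary}
Let $U$ be an open disc centered at a point of the unit circle. There is no meromorphic function $x(q)$ on $U$ such that $f(x(q);q)=0$ for all $q\in U$, $|q|<1$, other than poles of $x$.
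\end{theorem}

So the domain of analyticity conjectured by Sokal cannot be enlarged at any boundary point. We do not prove that conjecture, or Sokal's positivity conjectures. We also leave open whether, for $0<q<1$, the series in Theorem~\ref{exact}(i) converges in the ordinary sense for every $k\ge1$.

The idea of the proof is to replace $k$ by a complex variable $z$. The interpolated zero is holomorphic for large $|z|$, except near the negative integers, where its singularities are extremely small and can be computed. They cause the divergence, and they give an integral representation from which the exact formulas follow. For $0<q<1$ an oscillation argument carries the interpolation down to $k=1$.

Several ingredients come from earlier work. Jacobi's identity was applied to these zeros in \cite{Zhang,WZ}, and our equation $\Phi=0$ below is, for integer $z$, the fixed-point equation of \cite{Sokal,Kuz}. A continuous index is familiar for Bessel zeros \cite{EL}. The oscillation argument goes back to Myshkis \cite{Myshkis}. For factorial series see N\"orlund \cite{Norlund}. The summation method and its treatment by Hankel's integral are due to M.~Riesz \cite{Riesz}.

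\section{Proof of the results}

Fix $q$ with $0<|q|<1$, and put $\tau=\log(1/|q|)$ and $P=\prod_{n\ge1}(1-q^n)$. Constants may depend on $q$, and can be chosen locally uniformly in $q$. Circles are oriented counterclockwise.

For $n\in\mathbb Z$ let $c_n(z)=z^n\Gamma(z+1)/\Gamma(z+n+1)$, that is,
\[
c_n(z)=\prod_{l=1}^n\Big(1+\frac lz\Big)^{-1},\qquad c_{-n}(z)=\prod_{l=0}^{n-1}\Big(1-\frac lz\Big)\qquad(n\ge0).
\]
Define
\[
\Phi(w,z)=\sum_{n\in\mathbb Z}(-1)^nq^{n(n+1)/2}c_n(z)w^n,\qquad
\Theta(w)=\sum_{n\in\mathbb Z}(-1)^nq^{n(n+1)/2}w^n .
\]
If $k$ is a positive integer, then $c_n(k)=0$ for $n<-k$. Shifting the index of summation gives
\begin{equation}\label{fphi}
f(-kq^{1-k}w)=\frac{(-kw)^k}{k!}\,q^{-k(k-1)/2}\,\Phi(w,k).
\end{equation}

\begin{proposition}[Jacobi's triple product identity]\label{jacobi}
For $w\ne0$,
\[
\Theta(w)=\prod_{n=1}^\infty(1-q^n)(1-q^nw)(1-q^{n-1}/w).
\]
\end{proposition}

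\begin{proof}
See \cite[Theorem 352]{HW}.
\end{proof}

Let $\mathcal A$ be the annulus $|q|^{1/2}\le|w|\le|q|^{-1/2}$. By Proposition~\ref{jacobi}, the only zero of $\Theta$ in $\mathcal A$ is $w=1$, and $\Theta'(1)=P^3\ne0$. The winding number of $\Theta$ is $0$ on the outer circle and $-1$ on the inner circle.

Let $K\in\mathbb N+\frac12$ be sufficiently large, in particular $K>2+2/\tau$, and set
\[
\Omega=\{z:\ |z|>K-1,\ \ |z+l|>\tfrac18\text{ for all }l\in\mathbb N\}.
\]

\begin{lemma}\label{zero}
For $z\in\Omega$ we have $\Phi(w,z)=\Theta(w)+O(1/z)$ uniformly on $\mathcal A$, and $\Phi(1,z)=O(z^{-2})$. The function $\Phi(\cdot,z)$ has exactly one zero $w(z)$ in $\mathcal A$. This zero is simple, is holomorphic in $\Omega$, and satisfies $w(z)=1+O(z^{-2})$. For integers $k>K$,
\[
x_k=-kq^{1-k}w(k).
\]
\end{lemma}

\begin{proof}
We first bound $c_n(z)$. If $0\le n\le|z|/2$, then $|c_n(z)|\le2^n$. Suppose $n>|z|/2$. The distances from $z$ to $-1,\dots,-n$, in increasing order, are at least $\frac18,\frac12,1,\frac32,\dots$. Therefore
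\[
|c_n(z)|\le\frac{8\cdot2^{n-1}(2n)^n}{(n-1)!}\le C^n .
\]
If $n<0$, then $|c_n(z)|\le e^{n^2/(2|z|)}\le e^{\tau n^2/4}$. So in all cases $|c_n(z)|\le C^{|n|}e^{\tau n^2/4}$.

For $n^2\le|z|/4$, expanding the product gives
\[
c_n(z)=1-\frac{n(n+1)}{2z}+O(n^4|z|^{-2}).
\]
For $n^2>|z|/4$ the preceding bound gives the same formula with the error $O(n^4|z|^{-2}C^{|n|}e^{\tau n^2/4})$. Summing over $n$, we obtain
\[
\Phi(w,z)=\Theta(w)-z^{-1}q\,\partial_q\Theta(w)+O(z^{-2})\qquad(w\in\mathcal A).
\]
Since $\Theta(1)=0$ for every $q$, the first two terms vanish at $w=1$. The assertions about $w(z)$ now follow from Rouch\'e's theorem and the implicit function theorem.

On the two boundary circles of $\mathcal A$, the function $\Phi(\cdot,k)$ has the same winding numbers as $\Theta$. By \eqref{fphi}, $f$ has $k-1$ zeros in $|x|<k|q|^{3/2-k}$ and $k$ zeros in $|x|<k|q|^{1/2-k}$. The zero between these circles is therefore $x_k$.
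\end{proof}

Next we examine $w(z)$ near the negative integers. For integers $l>K$ let $D_l$ be the disc $|z+l|\le\frac14$, and put
\[
\varepsilon_l=l^{1/2}e^l|q|^{l(l+1)/2}.
\]

\begin{lemma}\label{local}
For $l>K$ there is a function $w_l$, holomorphic on $D_l$, with $w-w_l=O(\varepsilon_l)$ on $\partial D_l$. For every $g$ holomorphic on $D_l$,
\[
\frac1{2\pi i}\oint_{\partial D_l}g(\zeta)\big(w(\zeta)-w_l(\zeta)\big)\,d\zeta=r_l\,g(-l)+O\big(l\varepsilon_l^2\max_{D_l}|g|\big),
\]
where $r_l$ does not depend on $g$ and
\[
r_l=\frac{(-1)^l}{P^3}\sqrt{\frac l{2\pi}}\;e^l\,q^{l(l+1)/2}\big(1+O(1/l)\big).
\]
\end{lemma}

\begin{proof}
The function $c_n$ is singular in $D_l$ only when $n\ge l$. It then has a simple pole at $-l$, with residue
\[
\frac{(-1)^{l-1}(-l)^n}{(l-1)!\,(n-l)!}.
\]
Summing over $n=l+j$, $j\ge0$, we find
\[
\Phi(w,z)=\Phi_l(w,z)+\frac{R_l(w)}{z+l},\qquad
R_l(w)=\frac{(-1)^{l-1}(lw)^l}{(l-1)!}\,q^{l(l+1)/2}f(lq^{l+1}w),
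\]
with $\Phi_l$ holomorphic on $\mathcal A\times D_l$.

On $\mathcal A$ we have $R_l=O(C^l|q|^{l^2/2})$. Hence, by Lemma~\ref{zero},
\[
\Phi_l=\Theta+O(1/l),\qquad \Phi_l(1,z)=O(l^{-2})
\]
for $z\in\partial D_l$. By the maximum principle these estimates hold throughout $D_l$. Thus $\Phi_l(\cdot,z)$ has a unique zero $w_l(z)=1+O(l^{-2})$ in $\mathcal A$, holomorphic on $D_l$, and
\[
\partial_w\Phi_l(w_l(z),z)=P^3+O(1/l).
\]

By Stirling's formula, $R_l(w)=O(\varepsilon_l)$ for $|w-1|\le1/l$. For $w=1+O(l^{-2})$ we therefore have $R_l'(w)=O(l\varepsilon_l)$, and also
\[
R_l(w)=(-1)^{l-1}\sqrt{l/2\pi}\;e^lq^{l(l+1)/2}\big(1+O(1/l)\big).
\]
On $\partial D_l$, the equation $\Phi_l(w,z)=-R_l(w)/(z+l)$ now gives first $w-w_l=O(\varepsilon_l)$, and then
\[
w(z)-w_l(z)=-\frac{R_l(w_l(z))}{(z+l)\,\partial_w\Phi_l(w_l(z),z)}+O(l\varepsilon_l^2).
\]
The main term has a single pole in $D_l$. Let $r_l$ be its residue and apply the residue theorem.
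\end{proof}

Define a complex measure $\mu$ by
\[
d\mu=\frac{w(\zeta)\,d\zeta}{2\pi i}\ \text{ on }|\zeta|=K,\qquad
d\mu=\frac{(w(\zeta)-w_l(\zeta))\,d\zeta}{2\pi i}\ \text{ on }\partial D_l\quad(l>K).
\]
Its total variation on $\partial D_l$ is $O(\varepsilon_l)$, so all its moments are finite.

\begin{lemma}\label{rep}
For $\re z>K$,
\begin{equation}\label{cauchy}
w(z)=1+\int\frac{d\mu(\zeta)}{z-\zeta}.
\end{equation}
Moreover $C_N(q)=\int\zeta^{N-1}d\mu$ for $N\ge1$. In particular $\int d\mu=0$ and $b_j(q)=\int(\zeta)_j\,d\mu$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula to $w-1$ on the annulus $K\le|\zeta|\le R$ with the discs $D_l$ removed, where $R\in\mathbb N+\frac12$. The integral over $|\zeta|=R$ tends to zero by Lemma~\ref{zero}. On each inner circle we may add a function holomorphic inside that circle without changing the integral. This proves \eqref{cauchy}.

Write $m_n=\int\zeta^{n-1}d\mu$. From \eqref{cauchy},
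\begin{equation}\label{rem}
w(k)=1+\sum_{n=1}^Nm_nk^{-n}+k^{-N}\int\frac{\zeta^N\,d\mu(\zeta)}{k-\zeta}.
\end{equation}
For fixed $N$ the last term is $O(k^{-N-1})$. Comparing with \eqref{wz} gives $m_n=C_n(q)$ for $0<q<1$. Our estimates are locally uniform in $q$, so $m_n$ is holomorphic in $q$ on the punctured unit disc. The identity theorem completes the proof.
\end{proof}

So far only large zeros have been involved. The following lemma reaches the small ones.

\begin{lemma}\label{real}
Let $0<q<1$. Then $w(z)$ continues analytically along $(0,\infty)$, and $x_k=-kq^{1-k}w(k)$ for every $k\ge1$.
\end{lemma}

\begin{proof}
For real $\kappa$ and $t>0$ put
\[
F_\kappa(t)=\sum_{n\in\mathbb Z}(-1)^n\,\frac{t^{n+\kappa}\,q^{(n+\kappa)(n+\kappa-1)/2}}{\Gamma(n+\kappa+1)} .
\]
This function is jointly analytic in $(\kappa,t)$, and
\[
F_\kappa'(t)=-F_\kappa(qt),\qquad F_{\kappa+1}=-F_\kappa,\qquad F_0(t)=f(-t).
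\]
For $\kappa>0$ and $w>0$, the value $F_\kappa(\kappa q^{1-\kappa}w)$ is a positive multiple of $\Phi(w,\kappa)$. For $\kappa>K$ the zero $w(\kappa)$ is real, by its uniqueness. So
\[
t(\kappa)=\kappa q^{1-\kappa}w(\kappa)
\]
is a positive zero of $F_\kappa$. We need three facts about these zeros.

(a) \emph{For each $\epsilon>0$ there is $\delta>0$ such that $F_\kappa<0$ on $(0,\delta]$ for all $\kappa\in[\epsilon,1]$.}
Indeed, all terms with $n\le-1$ are nonpositive, because the signs of $(-1)^n$ and $1/\Gamma(n+\kappa+1)$ alternate together. The term with $n=-1$ is at most $-ct^{\kappa-1}$ with $c=c(\epsilon)>0$. The terms with $n\ge0$ sum to $O(t^\kappa)$.

(b) \emph{All positive zeros of $F_\kappa$ are simple.}
By (a) and antiperiodicity, there are no zeros near $t=0$. Let $a$ be a zero such that $[qa,a)$ contains no zero; the first zero has this property. Then $F_\kappa'(t)=-F_\kappa(qt)$ has a fixed nonzero sign on $[a,a/q)$. So $a$ is simple, and there is no zero in $(a,a/q]$. The next zero therefore has the same property, and (b) follows by induction.

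(c) \emph{As $\kappa\downarrow0$, exactly one positive zero of $F_\kappa$ tends to $0$.}
Write $t^{-\kappa}F_\kappa=G-H$, where $G$ collects the terms with $n\ge0$. Then $H$ is a power series in $1/t$ with positive coefficients and no constant term. As $\kappa\downarrow0$, we have $G\to f(-t)$ locally uniformly in $\mathbb C$, and $H\to0$ locally uniformly for $t>0$. Choose $\delta<\frac14$ so that, for all small $\kappa$, $G\ge\frac12$ and $|G'|\le2$ on $[0,\delta]$. At a zero of $G-H$ in $(0,\delta]$,
\[
-H'\ge H/t=G/t>2,
\]
so $(G-H)'>0$ there. Hence there is at most one such zero. There is one for small $\kappa$, since $G-H$ is negative near $0$ and positive at $\delta$. It tends to $0$ because $f(-t)\ne0$ on $[0,\delta]$.

We now continue $t(\kappa)$ downward one unit at a time. Suppose that it is an analytic zero of $F_\kappa$ for $\kappa\ge k$, where $k\ge1$ is an integer, and that $t(j)=|x_j|$ for all integers $j\ge k$. By Lemma~\ref{zero} this holds when $k>K$. Then $t(k)$ is the $k$th positive zero of $F_k=\pm f(-t)$.

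Let $\kappa$ decrease through $(k-1,k]$. By (b), the zeros of $F_\kappa$ move analytically and never meet. By (a), none enters or leaves through $t=0$. The first $k$ zeros stay below $t(\kappa+1)$, which is a zero of $F_\kappa=-F_{\kappa+1}$ and is bounded on this interval. So $t(\kappa)$ continues to $(k-1,k]$ as the $k$th zero of $F_\kappa$.

Suppose $k\ge2$ and let $\kappa\downarrow k-1$. By (c), the first zero tends to $0$, and the next $k-1$ zeros tend to $|x_1|,\dots,|x_{k-1}|$. Thus $t(\kappa)\to|x_{k-1}|$. The implicit function theorem continues $t$ analytically through $\kappa=k-1$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We use the elementary identity
\begin{equation}\label{waring}
\frac1{k-\zeta}=\sum_{j=0}^{J-1}a_j(\zeta)+\frac{(\zeta)_J}{(k)_J\,(k-\zeta)},\qquad a_j(\zeta)=\frac{(\zeta)_j}{(k)_{j+1}} .
\end{equation}
It shows that $\sum_{j\ge0}a_j(\zeta)=1/(k-\zeta)$ whenever $\re\zeta<k$.

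Let $k\ge1$ and $\zeta\in\partial D_l$. Then $|\zeta+i|/(k+i)$ is at most $(l+1-i)/(i+1)$ for $0\le i\le l$, and at most $(i-1)/(i+1)$ for $i>l$. Hence
\begin{equation}\label{far}
\frac{|(\zeta)_j|}{(k)_j}\le\frac{2^{l+1}(l+1)^2}{j^2}\qquad(j\ge1).
\end{equation}
Since $\sum2^ll^2\varepsilon_l<\infty$, the series $\sum_j|a_j|$ is integrable with respect to $|\mu|$ on $\bigcup_l\partial D_l$.

(i) Let $k>K$. On $|\zeta|=K$ we have $|a_j(\zeta)|\le(K)_j/(k)_{j+1}=O(j^{K-k-1})$. So $\sum_ja_j$ may be integrated term by term against $\mu$. Lemmas \ref{zero} and \ref{rep} give the formula, because the term with $j=0$ integrates to zero.

(ii) The numbers $1/\Gamma(1+\delta\log j)$ are uniformly bounded and tend to $1$ as $\delta\downarrow0$. So for $k>K$ the claim follows from (i). Let $1\le k<K$.

By Lemma~\ref{real}, $w$ is holomorphic near $[k,K]$. For small $\eta>0$ we may therefore deform the circle $|\zeta|=K$ into the boundary $L$ of
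\[
\{|\zeta|\le K\}\setminus\{\re\zeta>k-\eta,\ |\im\zeta|<\eta\}.
\]
Let $\mu'$ be the measure obtained from $\mu$ by this deformation. By Cauchy's theorem it has the same moments as $\mu$, and \eqref{cauchy} holds with $\mu'$ for real $z>K$. By analytic continuation it then holds at $z=k$. Since $\int d\mu'=0$, it is enough to prove that
\begin{equation}\label{goal}
\lim_{\delta\downarrow0}\sum_{j\ge1}\frac{\int a_j\,d\mu'}{\Gamma(1+\delta\log j)}=\int\Big(\frac1{k-\zeta}-\frac1k\Big)d\mu'(\zeta).
\end{equation}
For the part of $\mu'$ on the circles $\partial D_l$, this follows from \eqref{waring}, \eqref{far} and dominated convergence.

For the part on $L$, consider the Dirichlet series
\[
S(\zeta,s)=\sum_{j\ge1}a_j(\zeta)j^{-s}.
\]
Fix an integer $I>K+2$. The asymptotic expansion of a ratio of gamma functions gives, uniformly for $|\zeta|\le K+1$,
\[
a_j(\zeta)=\frac{\Gamma(k)}{\Gamma(\zeta)}\,\frac{\Gamma(j+\zeta)}{\Gamma(j+k+1)}
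=\sum_{i=0}^{I-1}e_i(\zeta)\,j^{\zeta-k-1-i}+O(j^{K-k-I}),
\]
with entire functions $e_i$. Let $Z$ denote the Riemann zeta function. Then $S(\zeta,s)$ is the sum of
\[
\sum_{i=0}^{I-1}e_i(\zeta)\,Z(k+1+i+s-\zeta)
\]
and a function holomorphic for $|\zeta|<K+1$, $\re s>-1$. Its only possible poles in this region are at $\zeta=k+i+s$.

The function $S(\zeta,0)$ equals $1/(k-\zeta)-1/k$ for $\re\zeta<k$. By analytic continuation it does so on all of $L$. Moreover, $L$ has distance at least $\eta$ from $[k,\infty)$. It follows that
\[
E(s)=\int_LS(\zeta,s)\,d\mu'(\zeta)
\]
is holomorphic and bounded near the half-strip $\re s\ge0$, $|\im s|\le\eta/2$, and that $E(0)$ is the contribution of $L$ to the right side of \eqref{goal}.

Let $\mathcal H_R$ be the Hankel contour that comes from $-\infty$ below the negative axis, follows $|v|=R$, and returns to $-\infty$ above the axis. Hankel's formula reads
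\[
\frac1{\Gamma(1+\delta\log j)}=\frac1{2\pi i}\int_{\mathcal H_R}e^v\,j^{-\delta\log v}\,\frac{dv}v .
\]
If $\delta\log R>K+1$, we may sum under the integral, with absolute convergence. This gives
\[
\sum_{j\ge1}\frac{\int_La_j\,d\mu'}{\Gamma(1+\delta\log j)}=\frac1{2\pi i}\int_{\mathcal H_R}e^v\,E(\delta\log v)\,\frac{dv}v .
\]
When $\pi\delta\le\eta/2$, Cauchy's theorem allows us to replace $R$ by $1$. As $\delta\downarrow0$ the integral then tends to $E(0)$, by dominated convergence. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diverge}]
The maximum of $x^Ne^{-ax^2/2}$ over $x>0$ is $(N/ea)^{N/2}$, attained at $x=\sqrt{N/a}$. Hence, for fixed $a>0$ and $c$,
\begin{equation}\label{gauss}
\sum_{l\ge1}(l+\tfrac14)^Ne^{cl-al^2/2}\le\Big(\frac N{ea}\Big)^{N/2}e^{O(\sqrt N)} .
\end{equation}
Taking $a=\tau$ and using Lemma~\ref{rep}, we get
\[
|C_N|\le(N/e\tau)^{N/2}e^{O(\sqrt N)}.
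\]

Now let $k\to\infty$ and $N=N_k$. Let $h(\zeta)$ be either $1/\zeta$ or $1/(k-\zeta)$. We claim that
\begin{equation}\label{claim}
\Big|\int\zeta^Nh(\zeta)\,d\mu(\zeta)\Big|\asymp\varepsilon_k\,k^{N-1}.
\end{equation}
Note that the right side equals $(N/e\tau)^{N/2}e^{O(\sqrt N)}$. The first choice of $h$ gives $|C_{N_k}|\asymp\varepsilon_kk^{N_k-1}$, and hence the value of the upper limit. The second choice, inserted in \eqref{rem}, shows that the truncation error is $\asymp\varepsilon_k/k$. So the theorem follows from \eqref{claim}.

The circle $|\zeta|=K$ contributes $O(K^N)$ to the integral. By \eqref{gauss} with $a=2\tau$, the error terms of Lemma~\ref{local} contribute at most $(N/2e\tau)^{N/2}e^{O(\sqrt N)}$. Both are negligible in \eqref{claim}. It remains to estimate
\[
\sum_{l>K}T_l,\qquad T_l=r_l(-l)^Nh(-l).
\]
By Lemma~\ref{local}, $|T_k|\asymp\varepsilon_kk^{N-1}$.

Fix a value of $q^{1/2}$. We have $N/k=\tau k+\tau/2-1+O(1/k)$, and for fixed $j$
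\[
(1+j/k)^N=e^{jN/k}\,|q|^{j^2/2}\,(1+o(1)).
\]
Consequently
\[
\frac{T_{k+j}}{T_k}=\omega_k^{\,j}\,q^{j^2/2}|q|^{j^2/2}\,(1+o(1)),\qquad
\omega_k=-\frac{q^{k+1/2}}{|q|^{k+1/2}} .
\]
The inequality $(1+j/k)^N\le e^{jN/k}$ gives the uniform bound $|T_{k+j}/T_k|\le C^{1+|j|}|q|^{j^2/2}$. Thus, with $p=q|q|$,
\[
\sum_{l>K}T_l=T_k\Big(\sum_{j\in\mathbb Z}p^{j^2/2}\omega_k^{\,j}+o(1)\Big).
\]
By Proposition~\ref{jacobi}, applied with $p$ in place of $q$, the last sum equals
\[
\prod_{n\ge1}(1-p^n)(1+p^{n-1/2}\omega_k)(1+p^{n-1/2}\omega_k^{-1}).
\]
Since $|\omega_k|=1$, this product is bounded above and bounded away from zero. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{borel}]
By Lemma~\ref{rep}, the Borel transform of the series is
\[
B(s)=\sum_{N\ge1}\frac{C_N\,s^{N-1}}{(N-1)!}=\int e^{\zeta s}\,d\mu(\zeta).
\]
It is entire, and $B(s)=O(e^{Ks})$ for $s\ge0$. By \eqref{cauchy},
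\[
w(z)=1+\int_0^\infty e^{-zs}B(s)\,ds\qquad(\re z>K).
\]
The remaining assertions are Lemma~\ref{real}.
\end{proof}

In the last proof $q$ is a variable. We compare a partial sum of the series for $f$ with the first omitted term, on both sides of the unit circle.

\begin{proof}[Proof of Theorem \ref{boundary}]
Suppose that $x(q)$ exists. It is not identically zero, since $f(0)=1$. Write $q=e^{u+i\varphi}$. We can choose $\varphi_0$, $\eta>0$ and $M\ge2$ so that $x$ is holomorphic and $1/M\le|x|\le M$ on the rectangle $|u|\le\eta$, $|\varphi-\varphi_0|\le\eta$. On this rectangle consider the holomorphic functions
\[
Q_n=\frac{n!}{x^nq^{n(n-1)/2}}\sum_{m=0}^{n-1}\frac{x^m}{m!}\,q^{m(m-1)/2}
=\sum_{j=1}^n\frac{n!}{(n-j)!}\,x^{-j}q^{-j(2n-j-1)/2}.
\]

For $u<0$, and by continuity for $u=0$, we have $f(x(q);q)=0$. The partial sum is then minus the tail of the series, so
\[
|Q_n+1|\le\sum_{j\ge1}(M/n)^j\longrightarrow0\qquad(u\le0).
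\]
For $u\ge0$, the second expression for $Q_n$ gives
\[
|Q_n|\le\sum_{j=1}^n\big(nMe^{-u(n-1)/2}\big)^j .
\]
Thus $Q_n\to0$ at every point with $u>0$. Put $u_n=2\log(2Mn)/(n-1)$. The same bound gives $|Q_n|\le1$ for $u\ge u_n$, and $|Q_n|\le2(nM)^n$ for $0\le u\le u_n$.

On the thin rectangle $0\le u\le u_n$, $|\varphi-\varphi_0|\le\eta$, the function
\[
V_n=\sqrt2\,\cos\frac{\pi(u-u_n/2)}{2u_n}\cdot\frac{\cosh\big(\pi(\varphi-\varphi_0)/2u_n\big)}{\cosh(\pi\eta/2u_n)}
\]
is positive and harmonic, and is at least $1$ on the two short sides. For large $n$ we have $|Q_n|\le2$ on the two long sides. By the maximum principle,
\[
\log|Q_n|\le\log2+n\log(nM)\,V_n
\]
on the thin rectangle. For $|\varphi-\varphi_0|\le\eta/2$ we have $V_n=O(e^{-cn/\log n})$ with $c>0$, so the last term tends to zero there.

Hence the $Q_n$ are uniformly bounded on the whole rectangle $|u|<\eta$, $|\varphi-\varphi_0|<\eta/2$. By Montel's theorem a subsequence converges to a holomorphic function. This limit equals $-1$ for $u<0$ and $0$ for $u>0$, which is impossible.
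\end{proof}

\end{document}
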